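\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Concentration of $\ell_r$-norms of log-concave vectors\\ at the scale of weak moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for $2\leq r<\infty$ and $p\geq 1$ the $L_p$-distance between the $\ell_r$-norm of a log-concave
vector and its mean is at most the weak $p$-th moment times a constant depending only on $r$. This confirms a
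conjecture of Lata{\l}a and Wojtaszczyk for subspaces of $\ell_r$, including the Euclidean case. We also show
that every norm of a symmetric log-concave vector has a subgaussian lower tail, governed by the weak variance.
\end{abstract}

\section{Introduction and Main Results}

A random vector $X$ is log-concave if its law $\mu$ satisfies
$\mu(\lambda A+(1-\lambda)B)\geq\mu(A)^\lambda\mu(B)^{1-\lambda}$ for all nonempty compact sets $A,B$ and
$\lambda\in[0,1]$. This property survives affine maps, addition of an independent log-concave vector and
conditioning on a convex set. We refer to \cite{BGVV} for background. We write
$\|\xi\|_{L_p}=(\Ex|\xi|^p)^{1/p}$, and $C,c,C_1,\ldots$ stand for positive absolute constants. If $X$ takes values
in a normed space $(F,\|\ \|)$, its weak $p$-th moment is
\[
\sigma_{X,F}(p):=\sup_{\varphi\in F^*,\ \|\varphi\|_*\leq 1}\|\varphi(X)\|_{L_p}.
\]

Paouris \cite{Pa} proved that for Euclidean norms
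\begin{equation}
\label{eq:ws}
(\Ex\|X\|^p)^{1/p}\leq C\big(\Ex\|X\|+\sigma_{X,F}(p)\big)\quad\mbox{ for }p\geq 1,
\end{equation}
and Lata{\l}a \cite{La} conjectured the same for all norms. Lata{\l}a and Strzelecka \cite[Theorem 2]{LS} obtained
\eqref{eq:ws} for subspaces of $\ell_r$, with $Cr$ in place of $C$. Very recently Zhang \cite{Zh} proved
\eqref{eq:ws} for every norm, even with coefficient one in front of $\Ex\|X\|$.

These results bound the size of $\|X\|$. A stronger conjecture, due to Lata{\l}a and Wojtaszczyk
\cite[Conjecture 3]{LW}, says that weak moments also bound its fluctuations. It was posed for symmetric vectors
and with a slightly different centering.

\begin{conj}
\label{conj:LW}
For every log-concave vector $X$ in a finite dimensional normed space $F$,
\[
\big\|\,\|X\|-\Ex\|X\|\,\big\|_{L_p}\leq C\sigma_{X,F}(p)\quad\mbox{ for }p\geq 1.
\]
\end{conj}

Special classes, such as symmetric product measures, were treated in \cite{LW}. For Euclidean norms and $p=2$
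this is the thin-shell problem; see \cite{GM} for earlier deviation estimates. Three recent results bear on the
general case.
\begin{itemize}
\item Zhang's Laplace transform estimate \cite{Zh} bounds the upper deviations by
$C\sigma_{X,F}(p)+C(\sigma_{X,F}(p)\Ex\|X\|)^{1/2}$, which still depends on the mean.
\item The Kannan--Lov\'asz--Simonovits (KLS) conjecture is now a theorem, see \cite{BKL}, which builds on work
of Song and Zhang, and \cite{BK}. It gives the bound $Cp\,\sigma_{X,F}(2)$, which may exceed $\sigma_{X,F}(p)$ by
a factor of order $p$.
\item The logarithmic Sobolev inequality of \cite{OAI} gives Gaussian concentration when all marginals of $X$ are
subgaussian.
\end{itemize}

Our main theorem gives the conjectured bound, with a constant depending on $r$, for all log-concave vectors in
$\ell_r$, $r\geq 2$.

\begin{thm}
\label{thm:main}
Let $2\leq r<\infty$ and let $X$ be a log-concave vector in a normed space $F$ isometric to a subspace of
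$\ell_r$. Then
\[
\big\|\,\|X\|-\Ex\|X\|\,\big\|_{L_p}\leq (Cr)^{2r}\sigma_{X,F}(p)\quad\mbox{ for }p\geq 1.
\]
\end{thm}

\begin{rem}
Chebyshev's inequality yields the two-sided estimate
\[
\Pr\Big(\big|\|X\|-\Ex\|X\|\big|> e(Cr)^{2r}\sigma_{X,F}(p)\Big)\leq e^{-p}\quad\mbox{ for }p\geq 1.
\]
For instance, let $X$ be isotropic (centered, with identity covariance) in $F=\ell_2^n$, and suppose that
$\sigma_{X,F}(p)\leq C\sqrt p$ for one given $p\leq n$. At probability $e^{-p}$ Zhang's estimate allows deviations
of order $(np)^{1/4}$, and the KLS theorem allows deviations of order $p$. Theorem \ref{thm:main} gives the Gaussian
order $\sqrt p$.
\end{rem}

We deduce Theorem \ref{thm:main} from a truncation theorem of \cite{LS} and the following inequality for smooth
functions, which need not be convex. Here $|\cdot|$ is the Euclidean norm.

\begin{thm}
\label{thm:smooth}
Let $X$ be a log-concave vector in $\er^n$, and let $p\geq 2$ and $0<\sigma\leq m$ satisfy
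\[
\Ex|X-\Ex X|^2\leq m^2,\qquad \sup_{|v|=1}\|\langle v,X-\Ex X\rangle\|_{L_p}\leq\sigma .
\]
If $f\colon\er^n\to\er$ has an $\eta$-Lipschitz gradient, then
\[
\|f(X)-\Ex f(X)\|_{L_p}\leq C\left(\sigma\|\nabla f(X)\|_{L_2}+\eta\,\sigma^{9/8}m^{7/8}\right).
\]
\end{thm}

For arbitrary norms we can treat the lower deviations.

\begin{thm}
\label{thm:lower}
For every log-concave vector $X$ in a finite dimensional normed space $F$,
\[
\big\|(\Ex\|X\|-\|X\|)_+\big\|_{L_p}\leq C\big(\sigma_{X,F}(p)+\sqrt p\,\sigma_{X,F}(2)\big)\quad\mbox{ for }p\geq 1.
\]
If $X$ is symmetric, the term $\sigma_{X,F}(p)$ may be omitted, so that
\[
\Pr(\|X\|\leq\Ex\|X\|-t)\leq C\exp\big(-ct^2/\sigma_{X,F}(2)^2\big)\quad\mbox{ for }t\geq 0.
\]
\end{thm}

Thus the lower tail of a norm of a symmetric log-concave vector is always subgaussian, although the upper tail
may be only exponential. A finer phenomenon of this kind was found for Gaussian vectors by Paouris and Valettas
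\cite{PV}.

\begin{rem}
We do not prove Conjecture \ref{conj:LW} in full. The constant in Theorem \ref{thm:main} grows with $r$, so the
theorem does not contain Zhang's result, and it does not cover $1\leq r<2$. For general norms Theorem
\ref{thm:lower} gives the lower half of the conjecture when $\sigma_{X,F}(p)\geq c\sqrt p\,\sigma_{X,F}(2)$. It
says nothing about the upper half.
\end{rem}

\section{Proofs}

The value of $C$ may change from line to line. We write $H(\nu|\mu)$ for relative entropy, $W_2$ for the quadratic
transport distance and $\mu_S$ for $\mu$ conditioned on $S$. The letter $G$ denotes a standard Gaussian vector
independent of everything else.

We begin with the known facts that we need. For a log-concave $X$ and a seminorm $g$ we have
$\|g(X)\|_{L_p}\leq C\frac pq\|g(X)\|_{L_q}$ for $p\geq q\geq 1$ \cite[Theorem 2.4.6]{BGVV}. In particular
$\sigma_{X,F}(\lambda p)\leq C\lambda\sigma_{X,F}(p)$ for $\lambda\geq 1$. Expanding the exponential, we also get
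$\Ex\exp(cp\varphi(X)/\sigma_{X,F}(p))\leq e^p$ for $p\geq 2$ and $\|\varphi\|_*\leq 1$. The entropy inequality
\begin{equation}
\label{eq:DV}
\int g\,d\nu\leq H(\nu|\mu)+\log\int e^g\,d\mu
\end{equation}
therefore shows that, if $\mu$ is the law of $X$ and $\nu$ is any probability measure, then
\begin{equation}
\label{eq:mean}
\Big\|\int x\,d\nu\Big\|\leq C\sigma_{X,F}(p)\Big(1+\frac{H(\nu|\mu)}{p}\Big)\quad\mbox{ for }p\geq 2.
\end{equation}

The KLS theorem \cite[Theorem 1.1]{BKL} states that for log-concave $X$ and locally Lipschitz $g$,
\begin{equation}
\label{eq:KLS}
\Var g(X)\leq C_1\|\Cov X\|_{\rm op}\,\Ex|\nabla g(X)|^2 .
\end{equation}
By the slicing theorem \cite{KL} (see \cite{BGVV} for the passage from bodies to measures), a log-concave density
on $\er^k$ with covariance $\lambda I$ is bounded by $(C/\sqrt\lambda)^k$.

Finally, let $\rho$ be a probability measure whose density is $e^{-\langle Qx,x\rangle/2}$ times a log-concave
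function, where $Q\geq 0$. By the Brascamp--Lieb inequality \cite{BL}, its variance along a unit eigenvector of $Q$
with eigenvalue $q>0$ is at most $1/q$. If $Q=tI$, the Pr\'ekopa--Leindler inequality gives
\begin{equation}
\label{eq:PL}
\rho(A)\rho(B)\leq\exp\big(-t\dist(A,B)^2/4\big).
\end{equation}

Let $p\geq 2$ and $L\geq 1$. We call a log-concave vector $X$ in $\er^n$, or its law $\mu$,
\emph{$(p,L)$-normalized} if
\[
\Ex X=0,\qquad \Cov X\leq I,\qquad \sup_{|v|=1}\|\langle v,X\rangle\|_{L_p}\leq\sqrt p,\qquad
|X|\leq L\sqrt p\ \mbox{ a.s.}
\]
To prove Theorem \ref{thm:smooth} we expand $f$ along the optimal transport from $\mu$ to a conditioned measure.
Proposition \ref{prop:first} bounds the first order term sharply. Proposition \ref{prop:W2} bounds the second order
term crudely, but well enough.

We use Zhang's work through the following inequality \cite[Proposition 2.2]{Zh}. Fix affine functions
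$v_1,\ldots,v_\ell$ on $\er^n$ and a law $\rho$ on $\{1,\ldots,\ell\}$. For a compactly supported probability
measure $\pi$ let $R_\pi(h)$ be the supremum of $\Ex v_J(W)$ over all pairs $W\sim\pi$, $J\sim\rho$ with mutual
information at most $h$. If $\mu$ is compactly supported and log-concave and $H(\nu|\mu)<\infty$, then
\begin{equation}
\label{eq:Zhang}
R_\nu(h+\delta)-R_\nu(\delta)\leq\Big(1+\frac{H(\nu|\mu)}{\delta}\Big)\big(R_\mu(h)-R_\mu(0)\big)
\quad\mbox{ for }h\geq 0,\ \delta>0.
\end{equation}
The next lemma is Zhang's argument for norms, written for convex functions.

\begin{lem}
\label{lem:dilate}
Let $X\sim\mu$ be $(p,L)$-normalized, $H(\nu|\mu)\leq 2p$ and $0<\eps\leq 1$. Then every convex $b$-Lipschitz
function $g$ satisfies
\[
\int g\,d\nu\leq\Ex g((1+\eps)X)+Cb\sqrt p/\eps .
\]
\end{lem}

\begin{proof}
By approximation we may take $g=\max_{j\leq\ell}v_j$ with $b$-Lipschitz affine $v_j$. Let $\rho$ be the law of a
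maximizing index under $\nu$, and put $h=\log\ell$, $\delta=2p/\eps$. Then $R_\nu(h+\delta)=\int g\,d\nu$ and
$R_\mu(0)=\Ex v_J(0)$. Hence
\[
R_\mu(0)+(1+\eps)(R_\mu(h)-R_\mu(0))\leq\Ex g((1+\eps)X).
\]
For a pair $(W,J)$ admissible in $R_\nu(\delta)$, the conditional laws $\nu_j$ of $W$ given $J=j$ satisfy
$\sum_j\rho_jH(\nu_j|\mu)\leq\delta+H(\nu|\mu)\leq 4p/\eps$. So \eqref{eq:mean} gives
$R_\nu(\delta)-R_\mu(0)\leq Cb\sqrt p/\eps$. Insert these estimates into \eqref{eq:Zhang}.
\end{proof}

The idea of combining the Jacobian term in the entropy with a Poincar\'e inequality appears in the work of
Cordero-Erausquin \cite{CE}. We use it in a dual form.

\begin{prop}
\label{prop:first}
Let $\mu$ be $(p,L)$-normalized and $H(\nu|\mu)\leq 2p$. There is a coupling $X\sim\mu$, $Y\sim\nu$ with
$\Ex|Y-X|^2=W_2(\mu,\nu)^2$ such that for every $\eta$-Lipschitz map $\theta\colon\er^n\to\er^n$,
\begin{equation}
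\label{eq:first}
|\Ex\langle\theta(X),Y-X\rangle|\leq C\big(\sqrt p\,\|\theta(X)\|_{L_2}+\eta p\log(eL)\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:mean}, $|\Ex(Y-X)|\leq C\sqrt p$. Moreover $W_2(\mu,\nu)\leq 2L\sqrt p$. Convolve both measures with
the same centered Gaussian measure of small covariance. This preserves these two bounds and does not increase the
entropy. As the covariance tends to zero, the optimal couplings have bounded fourth moments and converge along a
subsequence to an optimal coupling of the original measures. So it suffices to prove \eqref{eq:first} for the
smoothed measures, which we again call $\mu$ and $\nu$. Now $d\mu=e^{-V}dx$, where $V$ is smooth and convex with
bounded Hessian, and $\Cov\mu\leq 2I$.

Let $T=\nabla\Phi$ be the Brenier map from $\mu$ to $\nu$, let $\xi(x)=T(x)-x$, and put
$\mathcal L=\Delta-\langle\nabla V,\nabla\rangle$. We claim that if $u\colon\er^n\to\er^n$ is of class $C^2$,
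$\mathcal Lu\in L_2(\mu)$ and $\|\nabla u\|_{\rm op}\leq 1/2$ everywhere, then
\begin{equation}
\label{eq:jac}
-\int\langle\xi,\mathcal Lu\rangle\,d\mu\leq H(\nu|\mu)+\int\|\nabla u\|_{\rm HS}^2\,d\mu .
\end{equation}

Let $D^2\Phi$ be the Alexandrov Hessian. The Monge--Amp\`ere equation \cite[Theorem 4.8]{Vi} gives, almost
everywhere,
\[
\log\frac{d\nu}{d\mu}(T(x))=V(T(x))-V(x)-\log\det D^2\Phi(x).
\]
Let $U$ be the symmetric part of $\nabla u$ and $S=I-U$, a positive definite matrix. We have
$\log\det(SD^2\Phi)\leq\tr(SD^2\Phi)-n$ and $\tr U+\log\det S\geq-\|U\|_{\rm HS}^2$. Together with the convexity of
$V$ this yields
\begin{equation}
\label{eq:point}
\log\frac{d\nu}{d\mu}(T)\geq\langle\nabla V,\xi\rangle-\tr\big(S(D^2\Phi-I)\big)-\|\nabla u\|_{\rm HS}^2 .
\end{equation}
Take a smooth compactly supported $\chi$ with values in $[0,1]$. The distributional Hessian of $\Phi$ dominates
$D^2\Phi\,dx$. It is also symmetric, so we may replace $S$ by $I-\nabla u$ when pairing with it. Integration by
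parts gives
\[
\int\chi\tr\big(S(D^2\Phi-I)\big)\,d\mu
\leq\int\chi\langle\xi,\nabla V+\mathcal Lu\rangle\,d\mu+2\|\nabla\chi\|_\infty\int|\xi|\,d\mu .
\]
Multiply \eqref{eq:point} by $\chi$ and integrate. The terms with $\nabla V$ cancel. Letting $\chi\to 1$ with
$\|\nabla\chi\|_\infty\to 0$ proves \eqref{eq:jac}.

We turn to \eqref{eq:first}. The mean of $\theta$ contributes at most $C\sqrt p\,\|\theta(X)\|_{L_2}$, so assume
that $\int\theta\,d\mu=0$ and $a:=\|\theta(X)\|_{L_2}>0$. Let $P_s=e^{s\mathcal L}$ and
\[
\tau=2C_1\log(eL),\qquad u=\int_0^\tau P_s\theta\,ds .
\]
Since $V$ is convex, two Langevin diffusions driven by the same Brownian motion do not move apart. Hence
$P_s\theta$ is $\eta$-Lipschitz and $u$ is $\tau\eta$-Lipschitz. The map $-\mathcal Lu=\theta-P_\tau\theta$ is
Lipschitz, so $u\in C^2$ by elliptic regularity. By \eqref{eq:KLS} the spectral gap of $-\mathcal L$ is at least
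$1/(2C_1)$, and the spectral theorem gives
\[
\int\|\nabla u\|_{\rm HS}^2\,d\mu\leq 2C_1a^2,\qquad \|P_\tau\theta\|_{L_2(\mu)}\leq a/L .
\]
Apply \eqref{eq:jac} to $\pm\kappa u$, where $1/\kappa=2\tau\eta+a/\sqrt p$. We get
\[
\Big|\int\langle\xi,\theta-P_\tau\theta\rangle\,d\mu\Big|\leq\frac{2p}{\kappa}+2C_1\kappa a^2
\leq C(\tau\eta p+\sqrt p\,a).
\]
Finally, $|\int\langle\xi,P_\tau\theta\rangle\,d\mu|\leq W_2(\mu,\nu)a/L\leq 2\sqrt p\,a$.
\end{proof}

In the next proof we observe $X$ in Gaussian noise. This is the stochastic localization of Eldan \cite{El}, in the
form of Lee and Vempala \cite{LV}, at a fixed time. Bizeul \cite{Bi} used it to study concentration of subgaussian
log-concave measures. For our purposes any exponent below $1$ in part (ii) would do.

\begin{prop}
\label{prop:W2}
Let $X\sim\mu$ be $(p,L)$-normalized.
\\
(i) If $\mu(A),\mu(B)\geq e^{-p}$, then $\dist(A,B)\leq C\sqrt p\,L^{3/7}$.
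\\
(ii) If $\nu$ is a probability measure with $\nu\leq e^p\mu$, then $W_2(\mu,\nu)^2\leq CpL^{7/8}$.
\end{prop}

\begin{proof}
We may assume that $\mu$ has a density. It is enough to prove (i) when $\mu(A)\geq 1/2$. Indeed, it then follows
that the $C\sqrt pL^{3/7}$-neighbourhood of any set of measure at least $e^{-p}$ has measure greater than $1/2$, and
two such neighbourhoods intersect. Put
\[
t=L^{-6/7},\qquad K=t^2L^2=L^{2/7},\qquad\mbox{ so that }\quad tK^3=1 .
\]
For a set $S$ with $\mu(S)>0$ define the smooth convex functions
\[
\Psi_S(\omega)=\log\int_Se^{\langle\omega,x\rangle-t|x|^2/2}\,d\mu(x),\qquad
g_S(y)=\Ex\Psi_S(ty+\sqrt tG),
\]
and write $\Psi,g$ when $S=\er^n$. Clearly $g_S\leq g$. The function $g$ is $tL\sqrt p$-Lipschitz. The Hessian of
$\Psi$ is a covariance matrix, bounded by $I/t$ by the Brascamp--Lieb inequality, so $\nabla g$ is $t$-Lipschitz.

If $Y\sim\mu_S$, then $\omega=tY+\sqrt tG$ has density $e^{\Psi_S}/\mu(S)$ with respect to the law of $\sqrt tG$, and
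$\nabla\Psi_S(\omega)=\Ex(Y|\omega)$. Since relative entropy is nonnegative,
\begin{equation}
\label{eq:planted}
\int g_S\,d\mu_S\geq\log\mu(S),\qquad \int(g-g_S)\,d\mu_S\leq-\log\mu(S).
\end{equation}
In particular $\Ex g(X)\geq 0$. Set $\Delta:=\Ex(g-g_B)(X)$. Applying \eqref{eq:PL} to the measures proportional to
$e^{\langle\omega,x\rangle-t|x|^2/2}d\mu(x)$ and averaging over $\omega$, we get
$(g-g_A)+(g-g_B)\geq t\dist(A,B)^2/4$ everywhere. Integration against $\mu_A\leq 2\mu$ gives
\[
t\dist(A,B)^2/4\leq\log 2+2\Delta .
\]
So (i) will follow once we show that $\Delta\leq Cp$.

We first check that
\begin{equation}
\label{eq:small}
\Ex g(\lambda X)\leq CKp\quad\mbox{ for }0<\lambda\leq 4 .
\end{equation}
This is a Stein kernel estimate in the spirit of \cite{CFP}. Let $s=\lambda\sqrt t$, $Z=sX+G$, $a(z)=\Ex(X|Z=z)$
and $h(x)=\Ex a(sx+G)$. We have $\partial_jh(x)=s\Ex G_ja(sx+G)$, so Bessel's inequality gives
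$\|\nabla h(x)\|_{\rm HS}^2\leq s^2\Ex|a(sx+G)|^2$. By \eqref{eq:KLS},
\[
\Ex|a(Z)|^2=\Ex\langle X,h(X)-\Ex h(X)\rangle\leq L\sqrt p\,\big(C_1s^2\Ex|a(Z)|^2\big)^{1/2},
\]
that is, $\Ex|a(Z)|^2\leq C_1s^2L^2p$. The logarithm of the density of $Z$ with respect to the law of $G$ has gradient
$sa$. By the Gaussian logarithmic Sobolev inequality, the entropy of $Z$ relative to $G$ is at most $C_1s^4L^2p/2$.
Since $\Ex e^{\Psi(\sqrt tG)}=1$, inequality \eqref{eq:DV} bounds $\Ex g(\lambda X)=\Ex\Psi(\sqrt tZ)$ by this
entropy. This proves \eqref{eq:small}.

Next we bound the gradients. Let $\mu(S)\geq e^{-p}$, $Y\sim\mu_S$ and $\omega=tY+\sqrt tG$. By Jensen's
inequality, convexity and \eqref{eq:planted},
\begin{align*}
\Ex|\nabla g_S(Y)|^2&\leq t^2\Ex|\Ex(Y|\omega)|^2=t^2\Ex\langle\nabla\Psi_S(\omega),Y\rangle
=t\Ex\langle\nabla g_S(Y),Y\rangle
\\
&\leq t\Ex\big(g_S(2Y)-g_S(Y)\big)\leq t\big(\Ex g(2Y)+p\big).
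\end{align*}
Lemma \ref{lem:dilate} with $\eps=1$, applied to $y\mapsto g(2y)$, gives
$\Ex g(2Y)\leq\Ex g(4X)+CtLp\leq CKp$. Thus there is a number $b=C\sqrt{tKp}$ such that
\begin{equation}
\label{eq:grad}
\int|\nabla g_B|^2\,d\mu_B\leq b^2/2,\qquad \Ex|\nabla g(X)|^2\leq b^2 .
\end{equation}

Let $B'=\{y\in B\colon|\nabla g_B(y)|\leq b\}$ and $\nu=\mu_{B'}$. Then $\mu(B')\geq\mu(B)/2$, so
$H(\nu|\mu)\leq 2p$ and, by \eqref{eq:planted},
\begin{equation}
\label{eq:one}
\int(g-g_B)\,d\nu\leq 2p .
\end{equation}
The supremum of the tangent affine functions of $g_B$ at points of $B'$ is a convex $b$-Lipschitz minorant of $g_B$
that agrees with it on $B'$. Apply Lemma \ref{lem:dilate} to this minorant with $\eps=1/(2K)$. As
$b\sqrt p/\eps\leq Cp\sqrt{tK^3}=Cp$, we obtain from convexity and \eqref{eq:small}
\begin{align}
\notag
\int g_B\,d\nu&\leq(1-\eps)\Ex g_B(X)+\eps\Ex g(2X)+Cp
\\
\label{eq:two}
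&\leq(1-\eps)(\Ex g(X)-\Delta)+Cp\leq\Ex g(X)-\Delta/2+Cp .
\end{align}
On the other hand, take the coupling of $\mu$ and $\nu$ from Proposition \ref{prop:first}. The convexity of $g$ and
\eqref{eq:grad} give
\begin{equation}
\label{eq:three}
\int g\,d\nu-\Ex g(X)\geq\Ex\langle\nabla g(X),Y-X\rangle\geq-C\big(b\sqrt p+tp\log(eL)\big)\geq-Cp .
\end{equation}
Together \eqref{eq:one}--\eqref{eq:three} yield $\Delta\leq Cp$, which proves (i).

To prove (ii) let $q=p+2\log L$. The vector $X/(C\sqrt{q/p})$ is $(q,L)$-normalized. By (i), any two sets of
$\mu$-measure at least $e^{-q}$ are at distance less than $\ell:=C\sqrt p\,L^{3/7}\log(eL)$. If $S$ is closed and
$\nu(S)>L^{-2}$, then $\mu(S)\geq e^{-q}$, so the closed $\ell$-neighbourhood $S^\ell$ has $\mu$-measure at least
$1-L^{-2}$. Thus $\nu(S)\leq\mu(S^\ell)+L^{-2}$ for all closed $S$. Strassen's theorem (see \cite[Chapter 1]{Vi})
provides a coupling with $\Pr(|X-Y|>\ell)\leq L^{-2}$. Since $|X-Y|\leq 2L\sqrt p$, we get
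$W_2(\mu,\nu)^2\leq\ell^2+4p\leq CpL^{7/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Assume that $\Ex X=0$, let $\mu$ be the law of $X$, and put
\[
L=m/\sigma,\qquad D=\sigma\|\nabla f(X)\|_{L_2}+\eta\sigma^2L^{7/8}.
\]
Let $P$ be the orthogonal projection onto the span of eigenvectors of $\Cov X$ corresponding to its
$\min\{n,\lfloor p\rfloor\}$ largest eigenvalues. We have
\[
\|G_1\|_{L_p}\|PX\|_{L_p}=\|\langle PG,X\rangle\|_{L_p}\leq\sigma\|PG\|_{L_p}\leq C\sigma\sqrt p ,
\]
so $\|PX\|_{L_p}\leq C\sigma$. In particular the sum of these eigenvalues is at most $C\sigma^2$, and hence
$\Cov(X-PX)\leq C\sigma^2p^{-1}I$. By this moment bound and Paouris' inequality \eqref{eq:ws}, the convex set
\[
M=\{x\colon |x|\leq Cm,\ |Px|\leq C\sigma\}
\]
has $\mu(M)\geq 1-e^{-p}$ if $C$ is large enough. Let $X'$ be the image under $I-P$ of a vector with law $\mu_M$.
Since $\mu_M\leq 2\mu$, the vector $(X'-\Ex X')\sqrt p/(C\sigma)$ is $(p,L)$-normalized for a suitable $C$, and
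\begin{equation}
\label{eq:gradproj}
\|\nabla f(X')\|_{L_2}\leq 2\|\nabla f(X)\|_{L_2}+C\eta\sigma .
\end{equation}

Let $\mu(B)\geq 2e^{-p}$, $Y\sim\mu_{B\cap M}$ and $Y'=Y-PY$. The law of $Y'$ is at most $e^p$ times the law of $X'$.
After rescaling, Propositions \ref{prop:first} and \ref{prop:W2} give a coupling with
\[
\Ex|Y'-X'|^2\leq C\sigma^2L^{7/8},\qquad
|\Ex\langle\nabla f(X'),Y'-X'\rangle|\leq C\big(\sigma\|\nabla f(X')\|_{L_2}+\eta\sigma^2\log(eL)\big).
\]
Taylor's formula and \eqref{eq:gradproj} imply that $|\Ex f(Y')-\Ex f(X')|\leq CD$. Moreover $|Y-Y'|\leq C\sigma$, so
\[
\Ex|f(Y)-f(Y')|\leq C\sigma\big(\|\nabla f(X')\|_{L_2}+\eta\|Y'-X'\|_{L_2}\big)+C\eta\sigma^2\leq CD .
\]
Hence $|\Ex f(Y)-\Ex f(X')|\leq C_2D$ for every such $B$. It follows that each of the sets
$\{f>\Ex f(X')+C_2D\}$ and $\{f<\Ex f(X')-C_2D\}$ has measure less than $2e^{-p}<1/2$. So a median $\beta$ of $f(X)$
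satisfies
\[
\Pr(|f(X)-\beta|>2C_2D)\leq 4e^{-p}.
\]

For $\lambda\geq 1$ the assumptions of the theorem also hold with $(\lambda p,C\lambda\sigma,C\lambda m)$ in place of
$(p,\sigma,m)$. Therefore $\Pr(|f(X)-\beta|>C\lambda^2D)\leq 4e^{-\lambda p}$. Integrating this tail gives
$\|f(X)-\beta\|_{L_p}\leq CD$. Replacing $\beta$ by the mean costs at most a factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may regard $X$ as a vector in $\ell_r$. Coordinate projections do not increase weak moments, so by monotone
convergence and Fatou's lemma it suffices to treat $F=\ell_r^n$. Since
$\sigma_{X,F}(r)\leq Cr\sigma_{X,F}(1)$, we may also assume that $p\geq r$. Write $\sigma=\sigma_{X,F}(p)$ and
$d_i=(\Ex X_i^2)^{1/2}$. Discard the coordinates with $d_i=0$ and rescale so that $\sum_id_i^r=1$. Then
$\Ex\|X\|_r\leq(\sum_i\Ex|X_i|^r)^{1/r}\leq Cr$. If $\sigma\geq 1$, the assertion follows from
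\cite[Theorem 2]{LS}, quoted in the introduction. So let $\sigma<1$.

By \cite[Theorem 6]{LS}, for $p\geq r$ and $t:=C_3r\log(e/\sigma)\geq 1$ we have
\begin{equation}
\label{eq:cut}
\Big\|\Big(\sum_{i=1}^n|X_i|^r\ind_{\{|X_i|\geq td_i\}}\Big)^{1/r}\Big\|_{L_p}\leq Cr\sigma .
\end{equation}
Let $\psi(v)=v^{r/2}$ on $[0,t^2]$, continued by its tangent line on $[t^2,\infty)$, and let $\phi(u)=\psi(u^2)$. Then
$0\leq\phi(u)\leq|u|^r$, with $\phi(u)=|u|^r$ for $|u|\leq t$. Also $|\phi'(u)|\leq r|u|^{r-1}$, and $\phi'$ is
$r^2t^{r-2}$-Lipschitz. Define
\[
Z=(d_i^{r/2-1}X_i)_{i\leq n},\qquad f(z)=\sum_{i=1}^nd_i^r\phi(z_i/d_i^{r/2}),\qquad\mbox{ so that }\quad
f(Z)=\sum_{i=1}^nd_i^r\phi(X_i/d_i).
\]
By \eqref{eq:cut},
\begin{equation}
\label{eq:approx}
\big\|\,\|X\|_r-f(Z)^{1/r}\big\|_{L_p}\leq Cr\sigma .
\end{equation}

We have $\Ex|Z|^2=1$. H\"older's inequality gives $\sum_id_i^{r-2}x_i^2\leq\|x\|_r^2$, so
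$\|\langle v,Z-\Ex Z\rangle\|_{L_p}\leq 2\sigma$ for $|v|=1$. The gradient of $f$ is $r^2t^{r-2}$-Lipschitz, and
\[
\Ex|\nabla f(Z)|^2\leq r^2\sum_{i=1}^nd_i^r\,\Ex|X_i/d_i|^{2r-2}\leq(Cr)^{2r}.
\]
Theorem \ref{thm:smooth}, with $2\sigma$ in place of $\sigma$ and $m=2$, yields
\[
\|f(Z)-\Ex f(Z)\|_{L_p}\leq C\sigma\big((Cr)^r+r^2t^{r-2}\sigma^{1/8}\big)\leq(Cr)^{2r}\sigma ,
\]
because $\sigma^{1/8}\log^r(e/\sigma)\leq(Cr)^r$. Since $\psi$ is convex, $\Ex f(Z)\geq\psi(1)=1$. Hence
\[
|f(Z)^{1/r}-(\Ex f(Z))^{1/r}|\leq|f(Z)-\Ex f(Z)| .
\]
Together with \eqref{eq:approx} this shows that $\|X\|_r$ is within $(Cr)^{2r}\sigma$ of a constant in $L_p$, and the
theorem follows.
\end{proof}

The proof of Theorem \ref{thm:lower} is independent of the preceding results. Exponential tilting by $-f$, with $f$
convex, preserves log-concavity but may increase the covariance. The next proof shows that the covariance can be
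kept bounded at a small cost in entropy.

\begin{lem}
\label{lem:lower}
Let $\mu$ be a compactly supported isotropic log-concave measure on $\er^n$ and let $f\geq 0$ be convex and
$1$-Lipschitz. Suppose that some probability measure $\nu$ with barycenter $0$ satisfies $\int f\,d\nu=0$ and
$H(\nu|\mu)\leq p$, where $p>0$. Then $\int f\,d\mu\leq C\sqrt p$.
\end{lem}

\begin{proof}
For $s\geq 0$ and $\lambda\geq 2$ let
\[
J(s,\lambda)=\sup_{z\in\er^n,\ Q\geq 0}
\Big\{-\log\int e^{-sf(x)+\langle z,x\rangle-\langle Qx,x\rangle/2}\,d\mu(x)-\frac\lambda2\tr Q\Big\}.
\]
By Jensen's inequality the expression in braces is at most $s\int f\,d\mu-\frac{\lambda-1}2\tr Q$. For bounded $Q$ it
tends to $-\infty$ as $|z|\to\infty$, since $0$ is interior to the support of $\mu$. So the supremum is attained at
some $(z,Q)$. Let $\nu_{s,\lambda}$ be the corresponding normalized measure, which is log-concave. For $s=0$ we may
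and do take $(z,Q)=(0,0)$. The first order conditions say that $\nu_{s,\lambda}$ is centered and that its covariance
$\Sigma$ satisfies $\Sigma\leq\lambda I$ and $Q(\lambda I-\Sigma)=0$. Consequently
\begin{equation}
\label{eq:J}
J(s,\lambda)=s\int f\,d\nu_{s,\lambda}+H(\nu_{s,\lambda}|\mu).
\end{equation}

We show that $J(s,\lambda_0)\leq Cp$ for all $s\geq 0$, where $\lambda_0$ is a large absolute constant. Let $k$ be the
rank of the optimal $Q$. On the range of $Q$ we have $\Sigma=\lambda I$, so the Brascamp--Lieb inequality gives
$\lambda\tr Q\leq k$. Using the same pair $(z,Q)$ for $2\lambda$, we get
\begin{equation}
\label{eq:double}
J(s,\lambda)\leq J(s,2\lambda)+k/2 .
\end{equation}

To bound $k$, assume that $k\geq 1$ and let $\mu'=e^{-V}dx$ and $\nu'$ be the projections of $\mu$ and
$\nu_{s,\lambda}$ onto the range of $Q$. Write $\mathrm h$ for differential entropy and $V_0=\min V$. Since $\mu'$ is
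isotropic, $V_0\leq\mathrm h(\mu')\leq Ck$. The slicing theorem gives $\mathrm h(\nu')\geq\frac k2\log\lambda-Ck$. For
$0<\eps<1$, convexity of $V$ and a dilation about its minimum point give
$\int e^{-\eps(V-V_0)}dx\leq\eps^{-k}e^{V_0}$. Therefore
\[
\mathrm h(\nu')\leq\eps\int(V-V_0)\,d\nu'+V_0+k\log(1/\eps).
\]
Here $\int V\,d\nu'=H(\nu'|\mu')+\mathrm h(\nu')$, and $H(\nu'|\mu')\leq J(s,\lambda)$ by \eqref{eq:J}. Thus
\[
(1-\eps)k\Big(\frac12\log\lambda-C\Big)\leq\eps J(s,\lambda)+k\log(1/\eps).
\]
Taking $\eps=\lambda^{-1/4}$, we obtain $k\leq\lambda^{-1/4}J(s,\lambda)$ for $\lambda\geq\lambda_0$. By
\eqref{eq:double},
\[
J(s,\lambda)\leq(1-\lambda^{-1/4})^{-1}J(s,2\lambda)\quad\mbox{ for }\lambda\geq\lambda_0 .
\]
If $\lambda\geq|x|^2$ on the support of $\mu$, then \eqref{eq:DV} applied to $\nu$ gives $J(s,\lambda)\leq p$. Iterating
along $\lambda=2^j\lambda_0$ proves that $J(s):=J(s,\lambda_0)\leq Cp$.

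Put $e(s)=\int f\,d\nu_{s,\lambda_0}$. By \eqref{eq:KLS} the measures $\nu_{s,\lambda_0}$ satisfy a Poincar\'e
inequality with an absolute constant. This implies (see \cite[Chapter 3]{Le}) that
\[
\log\int e^{-hf}\,d\nu_{s,\lambda_0}\leq-he(s)+Ch^2\quad\mbox{ for }|h|\leq c .
\]
Use the optimal pair for $s$ as a competitor for $s+h$, and conversely. For $0<h\leq c$ we get
\[
J(s+h)\geq J(s)+he(s)-Ch^2,\qquad J(s)\geq J(s+h)-he(s+h)-Ch^2 .
\]
Adding these gives $e(s+h)\geq e(s)-2Ch$, and so $e(s)\geq\int f\,d\mu-2Cs$. On the other hand $se(s)\leq J(s)\leq Cp$
by \eqref{eq:J}. It remains to take $s=\sqrt p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $p\geq 2$ and, after conditioning on large balls, that $X$ is bounded. Suppose that
$\Pr(\|X\|\leq a)\geq e^{-p}$. Let $Y$ have the law of $X$ conditioned on this event, and let $z=\Ex Y-\Ex X$. By
\eqref{eq:mean}, $\|z\|\leq C\sigma_{X,F}(p)$. If $X$ is symmetric, then $z=0$.

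Let $\zeta$ have density proportional to $e^{-ps^2}$ on $[-2,2]$ and let $\zeta'$ be uniform on $[-2,0]$, both
independent of $X$ and $Y$. Set $\tilde X=X+\zeta z$ and $\tilde Y=Y+\zeta'z$. Then $\tilde X$ is log-concave,
$\Ex\tilde Y=\Ex\tilde X$ and $\|\tilde Y\|\leq a+2\|z\|$. The entropy of $\tilde Y$ relative to $\tilde X$ is at most
$p+4p+\log 2\leq 6p$.

Choose affine coordinates on the affine hull of the support of $\tilde X$ in which $\tilde X$ is isotropic. In these
coordinates the convex function $f(x)=(\|x\|-a-2\|z\|)_+$ has Lipschitz constant at most
\[
\sup_{\|\varphi\|_*\leq 1}\big(\Var\varphi(\tilde X)\big)^{1/2}\leq\sigma_{X,F}(2)+\|z\|/\sqrt p .
\]
Jensen's inequality and Lemma \ref{lem:lower} give
\[
\Ex\|X\|\leq\Ex\|\tilde X\|\leq a+C\big(\|z\|+\sqrt p\,\sigma_{X,F}(2)\big).
\]
Thus, for every $p\geq 2$,
\[
\Pr\Big(\Ex\|X\|-\|X\|>C\big(\sigma_{X,F}(p)+\sqrt p\,\sigma_{X,F}(2)\big)\Big)\leq e^{-p},
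\]
and the term $\sigma_{X,F}(p)$ is absent if $X$ is symmetric. Apply this with $\lambda p$ in place of $p$ for all
$\lambda\geq 1$, use $\sigma_{X,F}(\lambda p)\leq C\lambda\sigma_{X,F}(p)$, and integrate.
\end{proof}

\end{document}
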